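\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\PP}{\mathbb P}\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\N}{N}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Nef}{Nef}
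\DeclareMathOperator{\Mov}{\overline{Mov}}\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\Spl}{Spl}

\title{Mori chambers of Mukai's blowups as Gale dual moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blowup of $(\PP^n)^t$ at $k=n+s+2$ very general points, and let $Y$ be the blowup of $(\PP^s)^t$ at the Gale dual points. We prove that the $K$-negative part of the movable cone of $X$ has a Mori chamber decomposition, and that the model attached to each chamber is a smooth fine moduli space of complexes on $Y$. The proof specializes the points until these models become moduli spaces of stable bundles on an anticanonical rational surface. For $t=1$ we settle an expectation of Araujo, Castravet, Kaur and Martinelli: Gale duality makes $X$ a Gieseker moduli space on $Y$ for an ample polarization exactly when $k\geq 2^{s-1}+3$.
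\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cremona transformations make a Coxeter group act on the divisor classes of a blowup of projective space at very general points. Once this group is infinite, the blowup has infinitely many birational contractions. In the plane this happens from nine points on, but the Cone Theorem still controls the classes that are negative on $K$. In this paper we describe the corresponding region in higher dimension by means of moduli spaces.

The natural setting is the class of varieties introduced by Mukai in \cite{Mu1}. Fix positive integers $n,s,t$ with $nt\geq2$ and $st\geq2$, and put $k=n+s+2$. Let $X=\Bl_k(\PP^n)^t$ be the blowup of a product of $t$ copies of $\PP^n$ at $k$ very general points. By \cite{Mu1} and \cite{CT}, it is a Mori dream space if and only if
\[
\varkappa:=\frac1{n+1}+\frac1{s+1}+\frac1{t+1}>1 .
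\]
The cases that we leave out, $k\le n+2$ and $s=t=1$, are all Mori dream spaces. We write $\Nef(X)\subseteq\Mov(X)\subseteq\Eff(X)$ for the nef, movable and pseudoeffective cones in $\N^1(X)$.

\begin{notn}
The indices $a,b$ run from $1$ to $t$, and $i,j$ from $1$ to $k$. Let $H_a$ be the hyperplane classes and $E_i$ the exceptional divisors. For $D=\sum d_aH_a-\sum m_iE_i$ we put
\[
d=\sum d_a,\qquad \ell(D)=(n+1)d-\sum m_i .
\]
The \emph{Coble pairing}, also called the Dolgachev--Mukai pairing, is given by
\[
(H_a,H_b)=n-\delta_{ab},\qquad (H_a,E_i)=0,\qquad (E_i,E_j)=-\delta_{ij}.
\]
It is nondegenerate, and $(-K_X,D)=(nt-1)\ell(D)$. We call $D$ \emph{$K$-negative} if $\ell(D)>0$. The superscripts $K<0$ and $K\leq0$ on a cone mean intersection with $\ell>0$ and $\ell\geq 0$.

The \emph{Weyl group} $\cW$ is generated by the reflections in the classes $E_i-E_j$ and $H_a-E_1-\dots-E_{n+1}$. Its Dynkin diagram is $T_{t+1,s+1,n+1}$. Each of its elements is induced by a small modification between two such blowups \cite{Mu1}. Hence $\cW$ preserves $\ell$, the cone $\Mov(X)$ and the set of classes of prime divisors.
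\end{notn}

Gale duality, applied to each factor, turns the $k$ points of $(\PP^n)^t$ into $k$ points of $(\PP^s)^t$. Let $Y$ be the blowup at the latter, with hyperplane classes $h_a$ and exceptional divisors $e_i$, and put $e=\sum e_i$.

\begin{questions}\label{questions}
\begin{enumerate}
\item[]
\item Is $X$ a moduli space on $Y$, and are its small modifications moduli spaces too?
\item Does the $K$-negative region have a Mori chamber decomposition, and are the $K$-negative extremal rays of $\Eff(X)$ spanned by elements of $\cW\cdot E_1$?
\end{enumerate}
\end{questions}

For $t=1$, the second question is due to Brambilla, Dumitrescu, Postinghel and Santana S\'anchez \cite[Question 7.9]{BDPS}. The idea of approaching it through the first is Mukai's \cite{Mu2}. He treated $s=1$ using Bauer's parabolic bundles \cite{Ba}, and outlined the case of $\Bl_8\PP^4$, which Casagrande, Codogni and Fanelli completed \cite{CCF}. Araujo, Castravet, Kaur and Martinelli \cite{ACKM} answered both questions for $t=1$ and $s=2$, where $Y$ is a surface. They expected $X$ to be a Gieseker moduli space on $Y$ for every $s$, and left open how such a description could yield the chambers. The case of $\Bl_8\PP^3$ in the second question is due to Stenger and Xie \cite{SX}. For $t\geq2$, Dumitrescu and Zhang \cite{DZ} have characterized the divisors in $\cW\cdot E_1$, and they ask about the chambers already when $\varkappa>1$.

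We answer both questions for all $n$, $s$ and $t$, allowing complexes in place of sheaves. Let $\Spl(Y)$ be the algebraic space of complexes $F\in D^b(Y)$ with $\Hom(F,F)=\CC$ and $\Ext^{<0}(F,F)=0$ \cite{Li}. We call a projective variety $M$ a \emph{fine moduli space of complexes on $Y$} if some perfect complex on $M\times Y$ defines an open immersion $M\to\Spl(Y)$.

\begin{theorem}\label{thm:main}
Let $X=\Bl_k(\PP^n)^t$ and $Y=\Bl_k(\PP^s)^t$ be the blowups at very general Gale dual points. There are countably many small modifications $X\dashrightarrow X_\alpha$, including the identity, such that the following holds.
\begin{enumerate}
\item Each $X_\alpha$ is a smooth fine moduli space of complexes on $Y$ with the Chern character of $\cO\oplus\bigoplus_a\cO(h_a-e)$. The complexes parametrized by $X$ itself are vector bundles.
\item $\Mov(X)^{K<0}=\bigcup_\alpha\Nef(X_\alpha)^{K<0}$. This decomposition is locally finite and locally rational polyhedral, and every $K$-negative nef divisor on $X_\alpha$ is semiample.
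\item Every $K$-negative extremal ray of $\Eff(X)$ is spanned by an element of $\cW\cdot E_1$.
\end{enumerate}
\end{theorem}

When $\cW$ is finite or affine, this accounts for all small modifications. Affine examples are $\Bl_9\PP^5$, $\Bl_6(\PP^2)^2$, $\Bl_6(\PP^3)^3$ and $\Bl_8(\PP^5)^2$.

\begin{corollary}\label{cor:affine}
If $\varkappa\geq1$, then every small $\QQ$-factorial modification of $X$ is a smooth fine moduli space of complexes on $Y$, and $\Eff(X)$ is the closure of the cone spanned by $\cW\cdot E_1$.
\end{corollary}

For $t=1$ we also decide when the moduli problem for $X$ is the classical one. We write $h=h_1$ and assume $s\geq3$, since $s=2$ is covered by \cite{ACKM}.

\begin{theorem}\label{thm:gieseker}
Let $X=\Bl_k\PP^n$ and $Y=\Bl_k\PP^s$ be as above, with $s\geq3$.
\begin{enumerate}
\item Suppose that $k\geq2^{s-1}+3$, and choose $\delta\in\QQ_{>0}$ with $k-\frac94<\delta^{s-1}<k-2$. Then $L=\delta h-e$ is ample, and $X$ is the moduli space of Gieseker $L$-semistable sheaves on $Y$ with the Chern character of $\cO\oplus\cO(h-e)$.
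\item If $k\leq2^{s-1}+2$, then for every ample divisor on $Y$ some of the bundles parametrized by $X$ are unstable.
\end{enumerate}
\end{theorem}

Wall-crossing is hard to control on $Y$ when $\dim Y>2$, so we carry it out elsewhere. The bundles parametrized by $X$ lie in a subcategory $\cA\subset D^b(Y)$ generated by $k+t+1$ line bundles. For a special configuration of points, $\cA$ also embeds in the derived category of a surface $S$, the blowup of the plane at $t+1$, $s+1$ and $n+1$ points on the sides of a triangle. The space $\N^1(X)$ embeds isometrically in $\N^1(S)$, and we shall see that $\Mov(X)^{K\leq0}$ becomes a face of $\Nef(S)$. Polarizations near this face give smooth moduli spaces on $S$. We show that they all agree in codimension one, without classifying the walls, by constructing sheaves that are stable in every chamber. We then transport them to $Y$ and deform the points.

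Unlike \cite{ACKM}, we need very general points and not only Cremona-general ones. We prove nothing about the $K$-positive region when $\varkappa<1$. For the plane, that region is the subject of the $(-1)$-curves conjecture, which goes beyond the recently proved conjecture of Nagata (see \cite{Te}).

Section~\ref{sec:cones} introduces $S$ and compares its cones with those of $X$. Section~\ref{sec:gale} constructs $\cA$ and the bundles parametrized by $X$. Section~\ref{sec:moduli} studies the moduli spaces on $S$ and their determinant maps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:gieseker} in Section~\ref{sec:gieseker}. The ground field is $\CC$.

\section{Blowups and an anticanonical surface}\label{sec:cones}

In this section we realize the Coble pairing as the intersection form on part of $\N^1(S)$, where $S$ is one of the surfaces studied by Looijenga \cite{Lo}. We then choose the polarizations used later and determine the $K$-negative extremal rays of $\Eff(X)$.

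\subsection{The surface}

\begin{notn}
Put $I=\{1,\dots,n+1\}$ and $J=\{n+2,\dots,k\}$. Take three general lines in $\PP^2$, and blow up $t+1$, $s+1$ and $n+1$ very general points on them. Call the resulting surface $S$, and the exceptional curves, in this order, $A_0,\dots,A_t$, then $E_j$ for $j\in J$, then $e_i$ for $i\in I$. The strict transforms $B_1,B_2,B_3$ of the lines satisfy
\[
-K_S=B_1+B_2+B_3,\qquad B_1^2=-t,\quad B_2^2=-s,\quad B_3^2=-n .
\]
Let $\lambda$ be the class of a line, and $f=\lambda-A_0$. The conic bundle $|f|$ has the fibre $B_1+A_1+\dots+A_t$ and $k$ other singular fibres. We write these as $E_i+e_i$, which defines $E_i$ and $e_i$ for all $i$. Finally we put
\[
H_a=B_3+nf-A_a,\qquad h_a=B_2+sf-A_a,\qquad e=\sum e_i .
\]
\end{notn}

Direct computation gives
\begin{equation}\label{eq:rel}
h_a-e=B_3-A_a-f,\qquad A_0-A_a=H_a-\sum_{i\in I}E_i=h_a-\sum_{j\in J}e_j .
\end{equation}
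The classes $h_a,e_i$ are orthogonal to $B_1$ and $B_2$. The classes $H_a,E_i$ form a basis of $\{B_1,B_3\}^\perp\subset\N^1(S)$, and their intersection numbers are those of the Coble pairing. We identify $\N^1(X)$ with this subspace. For $D\in\N^1(X)$ we have
\[
D\cdot A_a=d_a,\qquad D\cdot E_i=m_i,\qquad D\cdot f=d,\qquad D\cdot B_2=\ell(D),\qquad D\cdot A_0=nd-\sum_{i\in I}m_i .
\]

The group $\cW$ acts on $\N^1(S)$ by reflections. It is generated by permutations of the points on one line and by the reflections in $E_i-E_j=\lambda-A_0-E_j-e_i$, for $i\in I$ and $j\in J$. These last come from quadratic transformations centred at one point of each line, which take the triangle to a triangle. As the points are very general, $\cW$ preserves the set of classes of irreducible curves on $S$. In particular, for every set $N$ of $n$ indices there is a $(-1)$-curve
\[
\Gamma_{a,N}=H_a-\sum_{i\in N}E_i\ \in\ \cW\cdot E_1 .
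\]

\subsection{The cone $\Pi$}
Let $\Pi=\Nef(S)\cap\N^1(X)$, a face of $\Nef(S)$. Fix rational numbers with $0<t\epsilon_1<\epsilon_2<1/s$, and put
\[
L(D)=D+\ell(D)(\epsilon_1B_1+\epsilon_2B_2)\qquad\text{for } D\in\N^1(X).
\]
The degrees of $L(D)$ on $B_1,B_2,B_3$ are $\ell(D)$ times the positive numbers $\epsilon_2-t\epsilon_1$, $1+\epsilon_1-s\epsilon_2$ and $\epsilon_1+\epsilon_2$.

\begin{lemma}\label{lem:Pi}
\begin{enumerate}
\item[]
\item A class $D$ with $\ell(D)\geq0$ lies in $\Pi$ if and only if all classes in $\cW\cdot D$ satisfy
\begin{equation}\label{eq:ineq}
d_a\geq0,\qquad 0\leq m_i\leq d .
\end{equation}
In particular $\Mov(X)^{K\leq0}\subseteq\Pi$.
\item For $D\in\Pi^{K<0}$, the class $L(D)$ is nef and big. It is ample if $D$ lies in the interior $\Pi^\circ$ of $\Pi$ in $\N^1(X)$.
\item The cone $\Pi$ is locally rational polyhedral in the half-space $\ell>0$.
\end{enumerate}
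\end{lemma}

\begin{proof}
(1) The inequalities \eqref{eq:ineq} say that $D$ is nonnegative on $A_a$, $E_i$ and $e_i$, so they hold on $\Pi$. They also hold on $\Mov(X)$. Hence the cone described in (1) contains $\Mov(X)^{K\leq0}$ and has nonempty interior. It is enough to show that its integral points $D$ are nef on $S$.

Choose $D$ in its orbit with $d$ minimal and $m_1\geq\dots\geq m_k$. The reflection in $A_0-A_a$ adds $D\cdot(A_0-A_a)$ to $d$, so $D\cdot A_0\geq D\cdot A_a$. The largest multiplicities of $D$ at the points of the three lines are therefore $x_1=D\cdot A_0$, $x_2=m_{n+2}$ and $x_3=d-m_{n+1}$, and
\begin{equation}\label{eq:reduced}
D\cdot\lambda=x_1+d\geq x_1+x_2+x_3 .
\end{equation}
Thus $D-x_1B_1-x_2B_2-x_3B_3$ is a nonnegative combination of $\lambda$ and the exceptional curves. This writes $D$ as a sum of curves on each of which it is nonnegative, so $D$ is nef.

(2) The class $L=L(D)$ is the sum of a nef class and an effective divisor on whose components it is positive. So $L$ is nef and $L^2>0$. If $D\in\Pi^\circ$, the same argument applies to all classes near $L$, because $\N^1(S)=\N^1(X)\oplus\RR B_1\oplus\RR B_2$.

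(3) We use the following consequence of the Hodge index theorem.
\begin{itemize}
\item[$(*)$] Given $c>0$ and a compact set of classes of positive square, only finitely many integral classes $\gamma$ satisfy $\gamma^2\geq-c$ and $|\gamma\cdot L|\leq c$ for some $L$ in the set.
\end{itemize}
By (1), $\Pi$ is cut out in $\ell>0$ by the inequalities $D\cdot\gamma\geq0$, for the $(-1)$-curves $\gamma$ in the orbits of $A_a$, $E_i$ and $e_i$. If $D\cdot\gamma=0$, then $0\leq L(D)\cdot\gamma\leq\ell(D)$. By (2) and $(*)$, only finitely many hyperplanes $\gamma^\perp$ meet a small neighbourhood of a point of $\Pi^{K<0}$.
\end{proof}

\subsection{Extremal rays}
The induction in the next proof follows the one used for the plane in \cite{ACKM}.

\begin{proposition}\label{prop:rays}
Let $\mathcal E$ be the closure of the cone spanned by $\cW\cdot E_1$. Then $\Pi\subseteq\mathcal E$, and every $K$-negative extremal ray of $\Eff(X)$ is spanned by an element of $\cW\cdot E_1$.
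\end{proposition}

\begin{proof}
The cone $\mathcal E\subseteq\Eff(X)$ contains no line, so rational forms are dense in its dual. It suffices to show that an integral linear form $c$ which is nonnegative on $\cW\cdot E_1$ is nonnegative on $\Pi$.

For $n+1\leq j\leq k$, let $\cW_j\subseteq\cW$ be the Weyl group of the first $j$ points, and let $\ell_j=(n+1)d-\sum_{i\leq j}m_i$. We prove by induction on $j$ that $c\geq0$ on $\Pi$ whenever $c\geq0$ on $\cW_j\cdot E_1$ and $c(E_i)=0$ for $i>j$.

Let $j=n+1$ and $0\neq D\in\Pi$. Put $u_i=d-m_i$ and $u=\sum_{i\in I}u_i=d+D\cdot A_0\geq d>0$. Modulo the $E_i$ with $i>n+1$, we have
\[
D\equiv\sum_{i\in I}\frac{u_i}{u}\Big((u-d)E_i+\sum_ad_a\Gamma_{a,I\setminus\{i\}}\Big),
\]
so $c(D)\geq0$. Now let $j>n+1$. The form $\ell_j$ equals $1$ on $\cW_j\cdot E_1$, and $\ell_j\geq\ell\geq0$ on $\Pi$. Subtracting a nonnegative multiple of it, we may assume that the minimum of $c$ on $\cW_j\cdot E_1$ is zero. Applying an element of $\cW_j$, we may assume that $c(E_j)=0$, and the induction hypothesis applies.

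Consider a $K$-negative extremal ray of $\Eff(X)$. By the divisorial Zariski decomposition \cite[Chapter III]{Na}, it is movable or spanned by a prime divisor. A prime divisor other than the $E_i$ satisfies \eqref{eq:ineq}. So, by Lemma~\ref{lem:Pi}, the ray lies in $\Pi$ or contains an element of $\cW\cdot E_1$. In both cases it is an extremal ray of $\mathcal E$, hence a limit of rays spanned by elements of $\cW\cdot E_1$. These are lattice points with $\ell=1$, so their rays can accumulate only on $\ell=0$.
\end{proof}

\section{Gale duality and a family of vector bundles}\label{sec:gale}

In this section we attach a triangulated category to a configuration of points, and we construct a family of its objects over the blowup. The constructions are the same on $Y$ and on $S$.

\subsection{The category $\cA$}
Let $Q$ be any configuration of $k$ points in $(\PP^s)^t$ that is in general linear position in each factor, and let $Y$ be its blowup. Restriction to the $e_i$ embeds $H^0(\cO(h_a))$ in $\CC^k$, with quotient
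\[
V_a=H^1(\cO(h_a-e))\cong\CC^{n+1}.
\]
The coordinate axes of $\CC^k$ map to lines $P_{i,a}\subset V_a$. The points $P_i=(P_{i,a})_a$ of $\prod_a\PP(V_a)$ form the \emph{Gale dual} configuration $P$. It is again in general linear position in each factor.

On $S$, contracting $A_1,\dots,A_t$ and all the $e_i$ gives the Hirzebruch surface $\FF_s$. The class $\sigma=B_2+sf$ is globally generated with $h^0=s+2$ and no higher cohomology. So $h_a=\sigma-A_a$ has $h^0=s+1$ and no higher cohomology. It is trivial on each $e_i$. By \eqref{eq:rel} and the action of $\cW$, no nonzero section of $h_a$ vanishes on $s+1$ of the $e_i$. Hence the maps $H^0(S,\cO(h_a))\to\CC^k$ define Gale dual configurations $Q^0$ and $P^0$ as above. We call the blowups at these special points $Y_0$ and $X_0$.

Let $Z$ be $Y$ or $S$. Let $\cA_Z\subset D^b(Z)$ be the triangulated subcategory generated by
\begin{equation}\label{eq:gen}
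\cO(-e_1),\dots,\cO(-e_k),\quad\cO,\quad\cO(h_1-e),\dots,\cO(h_t-e),
\end{equation}
and put $v=[\cO]+\sum_a[\cO(h_a-e)]\in K(\cA_Z)$.

\begin{lemma}\label{lem:equiv}
The sequence \eqref{eq:gen} is exceptional. There is a Fourier--Mukai functor inducing an equivalence $\Phi\colon\cA_S\to\cA_{Y_0}$ that matches the generators.
\end{lemma}

\begin{proof}
The line bundles $\cO(-e_i)$, $\cO(-h_a)$ and $\cO(h_a-h_b)$, $a\ne b$, are acyclic. Adding distinct exceptional divisors to a pullback does not change its cohomology. So the only morphisms between different members of \eqref{eq:gen} are
\[
\Hom(\cO(-e_i),\cO)=\CC,\qquad\Ext^1(\cO,\cO(h_a-e))=V_a,\qquad\Ext^1(\cO(-e_i),\cO(h_a-e))=V_a/P_{i,a},
\]
and composition is the quotient map. Shift the last $t$ objects by $1$. The derived endomorphism algebra of the direct sum is then concentrated in degree zero, and it depends only on $P$. By \cite{Ke}, $\cA_Z$ is equivalent, as a dg category, to the category of perfect complexes over this algebra. The resulting dg functor $D^b(S)\to\cA_S\to D^b(Y_0)$ has a kernel by \cite{To}.
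\end{proof}

\subsection{The family over the blowup}
For $t=1$ the following extensions were considered in \cite{Mu2,CCF,ACKM}. A point $\xi=(\xi_a)$ of $\prod_a\PP(V_a)$ defines a bundle on $Z$,
\[
0\to\bigoplus_a\cO(h_a-e)\to F_\xi\to\cO\to0 .
\]
These are the fibres of a universal extension of $\cO$ by $\bigoplus_a\cO(H_a)\boxtimes\cO(h_a-e)$. They are pairwise nonisomorphic, since $\Hom(\cO(h_a-e),F_\xi)=\CC$.

The map $\cO(-e_i)\to\cO$ lifts to $F_\xi$ exactly when each $\xi_a$ vanishes in $V_a/P_{i,a}$. As a scheme, this locus is the reduced point $P_i$. Along $e_i$, the lift is a section of the trivial bundle $\bigoplus_a\cO(h_a-e+e_i)|_{e_i}$. This section is nonzero, for otherwise the extension would split. So $R_i=F_{P_i}/\cO(-e_i)$ is locally free.

Pull the universal extension back to the blowup at $P$, and let $\cF$ be the kernel of its surjection onto $\bigoplus_i\cO_{E_i}\boxtimes R_i$. It is a family of vector bundles of class $v$, and
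\begin{equation}\label{eq:class}
[\cF]=[\cO]+\sum_a[\cO(H_a)\boxtimes\cO(h_a-e)]-\sum_i[\cO_{E_i}\boxtimes R_i].
\end{equation}
The construction works for families of configurations. It uses only cones of canonical morphisms, so it commutes with $\Phi$.

\begin{lemma}\label{lem:family}
At a point lying over $P_i$, the fibre of $\cF$ is a nonsplit extension
\begin{equation}\label{eq:flip}
0\to R_i\to F\to\cO(-e_i)\to0 .
\end{equation}
Every fibre $F$ of $\cF$ satisfies $\Hom(\cO(-e_j),F)=0$ for all $j$.
\end{lemma}

\begin{proof}
As for any elementary modification, the fibre at a tangent direction at $P_i$ is an extension \eqref{eq:flip}, whose class is the obstruction to deforming $\cO(-e_i)\subset F_{P_i}$ in that direction. The obstruction is nonzero because the lifting locus is reduced.

We already know the second claim for $F_\xi$ when $\xi$ is not one of the $P_i$. The bundles $\cO(-e_j)$ are exceptional and mutually orthogonal, so the definition of $R_i$ gives $\Hom(\cO(-e_j),R_i)=0$ for all $j$. The claim for the nonsplit extensions \eqref{eq:flip} follows.
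\end{proof}

\section{Moduli spaces of stable bundles on $S$}\label{sec:moduli}

In this section we show that the moduli spaces of sheaves of class $v$ on $S$, for the polarizations $L(D)$, are small modifications of $X_0$. We write $\cA=\cA_S$. Stability means slope stability, and our reference is \cite{HL}.

\subsection{Stability can be tested in $\cA$}
Consider the line bundles
\[
T_1=\cO(B_3-f),\qquad T_2=T_1(B_1),\qquad T_3=T_2(B_2)=\cO(-K_S-f).
\]

\begin{lemma}\label{lem:orth}
An object $G\in D^b(S)$ lies in $\cA$ if and only if $\Ext^*(T_r,G)=0$ for $r=1,2,3$.
\end{lemma}

\begin{proof}
Put $A=A_1+\dots+A_t$ and $\omega=K_{\FF_s}$. The classes of the $T_r$ are $\sigma-e$, $\sigma+f-A-e$ and $-\omega-f-A-e$. Let $G$ be one of the generators \eqref{eq:gen}. Then $G\otimes T_r^{-1}$ is either $\cO(-A_a)$, or is obtained by adding distinct exceptional curves to one of
\[
-\sigma,\qquad-\sigma-f,\qquad\omega+f,\qquad-f,\qquad\sigma+\omega+f .
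\]
All these are acyclic, so $\Ext^*(T_r,\cA)=0$.

It remains to see that $\cA$ and the $T_r$ generate $D^b(S)$. The category they generate contains the sheaves $\cO_{e_i}$, and also $\cO_{A_a}=T_1/\cO(h_a-e)$. It therefore contains $\cO$, $\cO(\sigma)$, $\cO(\sigma+f)$ and $\cO(-\omega-f)$. These generate $D^b(\FF_s)$, because they are obtained by mutating $\cO(-f)$ to the end of the standard full exceptional collection $\cO(-f),\cO,\cO(\sigma),\cO(\sigma+f)$. We conclude by the blowup formula \cite{Or}.
\end{proof}

For $D\in\N^1(X)$ and $G\in K(S)$, put
\[
\theta_D(G)=D\cdot c_1(G(f)).
\]
By \eqref{eq:rel}, the values of $\theta_D$ on $\cO(-e_i)$, $\cO$ and $\cO(h_a-e)$ are $m_i$, $d$ and $-d_a$. So the $\theta_D$ give all the linear forms on $K(\cA)_\RR$ that vanish on $v$. The class $v$ is primitive of rank $t+1$. Hence
\begin{equation}\label{eq:nonzero}
\text{if }G\in K(\cA)\text{ and }1\leq\rk G\leq t,\text{ the linear form }D\mapsto\theta_D(G)\text{ is nonzero.}
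\end{equation}

Let $D\in\Pi^\circ$ be rational, and let $L=L(D)$. Since $B_1$ and $B_2$ are orthogonal to $h_a$ and $e_i$, a torsion-free sheaf $G\in\cA$ has slope $\mu_L(G)=\theta_D(G)/\rk G-d$. In particular $\mu_L(v)=-d$. We also have $\mu_L(T_1)=-d+\epsilon_1\ell(D)$ and $\mu_L(T_3(K_S))=-d-\epsilon_2\ell(D)$. As $L$ is positive on $B_1$ and $B_2$, it follows that
\begin{equation}\label{eq:window}
\mu_L(T_r(K_S))<\mu_L(v)<\mu_L(T_r)\qquad\text{for }r=1,2,3.
\end{equation}

\begin{lemma}\label{lem:test}
Let $F$ be a torsion-free sheaf of class $v$ on $S$.
\begin{enumerate}
\item If $F$ is $L$-semistable, then it lies in $\cA$ and is locally free.
\item If $F\in\cA$ is not $L$-stable, then it has a saturated subsheaf $G\in\cA$ with $1\leq\rk G\leq t$ and $\theta_D(G)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:window} and Serre duality, $\Hom(T_r,F)$ and $\Ext^2(T_r,F)$ vanish. Since $\chi(T_r,v)=0$, so does $\Ext^1(T_r,F)$. The same two vanishings for $F^{\vee\vee}$ show that the length of $F^{\vee\vee}/F$, which equals $\chi(T_1,F^{\vee\vee})$, is at most zero.

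(2) There is a nonzero proper saturated subsheaf $G$ such that the Harder--Narasimhan slopes of $G$ are at least $-d$, and those of $F/G$ are at most $-d$. By \eqref{eq:window}, $\Ext^2(T_r,G)=0$ and $\Hom(T_r,F/G)=0$. Since $\Ext^*(T_r,F)=0$, the long exact sequence gives $\Ext^*(T_r,G)=0$.
\end{proof}

\subsection{Chambers and the determinant map}
For $w\in K(\cA)$ put $\zeta_w=(t+1)c_1(w)-\rk(w)c_1(v)$, so that $\zeta_w\cdot L(D)=(t+1)\theta_D(w)$. If $F$ is strictly semistable, the class $w$ of the subsheaf in Lemma~\ref{lem:test}(2) satisfies $\zeta_w^2\geq-c$, for a constant $c$ depending only on $v$ \cite[Theorem 4.C.3]{HL}.

\begin{defn}
A \emph{wall} is a hyperplane $\{D:\theta_D(w)=0\}$, where $w\in K(\cA)$, $1\leq\rk w\leq t$ and $\zeta_w^2\geq-c$. A \emph{chamber} is a connected component of the complement of the walls in $\Pi^\circ$.
\end{defn}

By Lemma~\ref{lem:Pi}(2) and $(*)$, the walls are locally finite on all of $\Pi^{K<0}$. For $D$ in a chamber $\cC$, semistable sheaves of class $v$ are stable, and stability depends only on $\cC$ \cite[Lemma 4.C.5]{HL}. Let $M_\cC$ be their projective moduli space. It has a universal bundle, because $\chi(\cO(h_a-e),v)=1$ \cite[Theorem 4.6.5]{HL}.

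For a family $\cG$ of objects of class $v$ in $\cA$ over a smooth projective base $U$, define the \emph{determinant map}
\[
\rho_\cG\colon\N^1(X)\to\N^1(U),\qquad\rho_\cG(D)=-\mathrm{pr}_{U*}\big(\ch_2(\cG(f))\cdot\mathrm{pr}_S^*D\big).
\]
It does not change when $\cG$ is twisted by a line bundle from $U$. Decomposing $\cG$ along the exceptional collection \eqref{eq:gen}, we can write $[\cG]=\sum_Gu_G\boxtimes[G]$ with $u_G\in K(U)$. Then $\rho_\cG(D)=-\sum_G\theta_D(G)c_1(u_G)$. For the family $\cF$ on $X_0\times S$, formula \eqref{eq:class} and the equality $\theta_D(R_i)=-m_i$ give
\begin{equation}\label{eq:rho}
\rho_\cF(D)=D .
\end{equation}

\begin{proposition}\label{prop:moduli}
If $M_\cC$ is nonempty, then it is smooth and connected of dimension $nt$, and $b_2(M_\cC)\leq k+t$. For the universal bundle $\cG$ and $D\in\cC$, the class $\rho_\cG(D)$ is ample.
\end{proposition}

\begin{proof}
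Since $K_S\cdot L(D)<0$, we have $\Ext^2(F,F')=0$ for all $F,F'\in M_\cC$. So $M_\cC$ is smooth of dimension $1-\chi(v,v)=nt$.

Next we use the diagonal argument of Ellingsrud--Str\o mme and Beauville \cite{ES,Be}. On $M_\cC\times M_\cC$, the groups $\Ext^*(F,F')$ are computed by a map of vector bundles $K^0\to K^1$. It fails to be injective exactly on the diagonal. This holds as schemes, because the Kodaira--Spencer map is an isomorphism. By the Porteous formula, the class of the diagonal is $c_{nt}(K^1-K^0)$. This is a polynomial in the pullbacks of the Chern classes of the $u_G$ from the two factors. Hence these classes generate $H^*(M_\cC,\QQ)$. So $M_\cC$ is connected, and $H^2$ is spanned by the $k+t+1$ classes $c_1(u_G)$. As $u_\cO$ has rank one, we can twist $\cG$ so that $c_1(u_\cO)=0$.

For rational $D$, the restriction of $\theta_D$ to $K(\cA)$ equals $L\cdot c_1-\mu_L(v)\rk$. So $\rho_\cG(D)$ is a positive multiple of the line bundle $\mathcal L_1$ of \cite[Definition 8.1.9]{HL}. That bundle is semiample, and a power of it separates stable locally free sheaves \cite[Theorems 8.2.8 and 8.2.11]{HL}. By Lemma~\ref{lem:test}(1) it is ample. Real classes $D$ follow by convexity.
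\end{proof}

\subsection{A special chamber}
The classes with all $m_i>0$ and $\min d_a>2\sum m_i$ form an open cone. They are $K$-negative, and they are ample on $X$ and on $X_0$, because each $\sum_aH_a-E_i$ is base point free. So they lie in $\Pi^\circ$. Choose a rational class $D$ of this kind that lies in a chamber $\cC_0$.

\begin{proposition}\label{prop:C0}
The family $\cF$ defines an isomorphism $X_0\cong M_{\cC_0}$.
\end{proposition}

\begin{proof}
We first restrict $F_\xi(f)$ to some $(-1)$-curves. On $E_j$ it is an extension of trivial bundles, hence trivial. On $\Gamma=\Gamma_{a,N}$ it is an extension of $\cO(1)$ by $\cO(-1)\oplus\cO^{t-1}$. It is trivial if and only if $\xi_a$ has nonzero image under the restriction map $V_a\to H^1(\Gamma,\cO(-2))$. This map is onto, because $K_S-h_a+e+\Gamma$ has negative degree on $f$, so that $H^2(\cO(h_a-e-\Gamma))=0$. For $i\in N$, its kernel contains $P_{i,a}$: this extension splits away from $e_i$, and $e_i\cap\Gamma=\emptyset$. So the kernel is spanned by these $n$ lines, and
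\begin{equation}\label{eq:trivial}
F_\xi(f)|_{\Gamma_{a,N}}\text{ is trivial}\iff\xi_a\notin\langle P_{i,a}:i\in N\rangle .
\end{equation}

Let $F$ be a fibre of $\cF$, and let $G\in\cA$ be a saturated subsheaf with $1\leq\rk G\leq t$. By Lemma~\ref{lem:test}, $F$ is stable if we always have $\theta_D(G)<0$. The sheaf $G$ remains a subsheaf of $F$ on every curve. Since $H_a=\Gamma_{a,N}+\sum_{j\in N}E_j$, we get
\begin{equation}\label{eq:bounds}
\theta_{H_a}(G)\leq\theta_{E_j}(G)\leq0\qquad\text{for }j\in N
\end{equation}
whenever $F(f)$ is trivial on these $n+1$ curves. Put $\eta=-\sum_a\theta_{H_a}(G)$.

Suppose that $F=F_\xi$, where $\xi$ is not one of the $P_i$. For each $a$, some $N$ satisfies \eqref{eq:trivial}. For each $j$ there is an $a$ with $\xi_a\neq P_{j,a}$, and then we can choose $N$ to contain $j$. So all $\theta_{H_a}(G)\leq0$, and $-\eta\leq\theta_{E_j}(G)\leq0$ for all $j$. By \eqref{eq:nonzero} we have $\eta\geq1$. Hence $\theta_D(G)\leq\eta(\sum m_j-\min d_a)<0$.

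Suppose now that $F$ is an extension \eqref{eq:flip}. On the curves $E_j$ with $j\neq i$ and $\Gamma_{a,N}$ with $i\notin N$, both $F_{P_i}(f)$ and its subbundle $\cO(f-e_i)$ are trivial. Then so are $R_i(f)$ and $F(f)$. Thus \eqref{eq:bounds} holds for all $a$ and all $j\neq i$. On $\Gamma=\Gamma_{a,N}$ with $i\in N$, the bundles $R_i(f)$ and $\cO(f-e_i)$ restrict to $\cO(-1)\oplus\cO^{t-1}$ and $\cO(1)$. So $\theta_\Gamma(G)\leq1$, which gives $\theta_{E_i}(G)\geq-\eta-1$.

If $\eta\geq1$, then $\theta_D(G)\leq\eta(2\sum m_j-\min d_a)<0$. If $\eta=0$, then $\theta_D(G)=-m_i\theta_{E_i}(G)$. By \eqref{eq:nonzero}, this is negative unless $\theta_{E_i}(G)=-1$. In that case $[G]-[\cO(-e_i)]\in\ZZ v$, and comparing ranks gives $G\cong\cO(-e_i)$. This contradicts Lemma~\ref{lem:family}.

We obtain a morphism $X_0\to M_{\cC_0}$. It is finite by \eqref{eq:rho}, since $D$ is ample, and it is generically injective. By Proposition~\ref{prop:moduli} and Zariski's main theorem, it is an isomorphism.
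\end{proof}

\subsection{Sheaves that are stable in every chamber}
Let $p$ be a point of $S^\circ=S\setminus(B_1\cup B_3)$. The bundles $\cO(-B_1)$, $\cO(-B_3)$ and $\cO(-B_1-B_3)$ are acyclic. So $\Ext^*(\cI_p(B_1+B_3),\cO)$ is one-dimensional and lies in degree $1$. Let
\[
0\to\cO\to G_p\to\cI_p(B_1+B_3)\to0
\]
be the nonsplit extension. Then $\Ext^*(\cO(B_3),G_p)=H^*(\cI_p(B_1))$. Since $p\notin B_1$, this lies in degree $1$, and it has dimension $t-1$ by Riemann--Roch. Define a torsion-free sheaf $F^p$ by the universal extension
\[
0\to G_p\to F^p(f)\to\cO(B_3)^{t-1}\to0 .
\]
The dimensions of these Ext groups are constant, so the $F^p$ form a flat family over $S^\circ$.

\begin{lemma}\label{lem:points}
The sheaf $F^p$ has class $v$ and is $L(D)$-stable for every rational $D\in\Pi^\circ$.
\end{lemma}

\begin{proof}
We have $\Ext^*(T_1,F^p)=0$ by the choice of the second extension. We have $\Ext^*(T_2,F^p)=0$ because $\cO(-B_1-B_3)$, $\cI_p$ and $\cO(-B_1)$ are acyclic. The space $\Ext^*(T_3,F^p)$ is dual to $\Ext^*(F^p(f),\cO)$, which vanishes by the choice of the first extension. So $F^p\in\cA$. It has the rank and first Chern class of $v$, and these determine a class in $K(\cA)$.

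The sheaf $F^p(f)$ is filtered by torsion-free sheaves of rank one whose first Chern classes are combinations of $B_1$ and $B_3$. Every $D\in\Pi$ is nef and orthogonal to these curves. So $\theta_D(G)\leq0$ for every subsheaf $G\subset F^p$. If $G\in\cA$ and $1\leq\rk G\leq t$, the inequality is strict on $\Pi^\circ$ by \eqref{eq:nonzero}. Now apply Lemma~\ref{lem:test}.
\end{proof}

\begin{theorem}\label{thm:special}
Let $\cC$ be a chamber. The sheaves that are stable for both $\cC_0$ and $\cC$ form an open subset $U$ of $X_0$ and of $M_\cC$, whose complement has codimension at least two in each. Under the resulting identification of Picard groups, every $D\in\cC$ is ample on $M_\cC$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be one of the curves $E_i$ or $\Gamma_{a,N}$. It is contained in $S^\circ$. By Lemma~\ref{lem:points}, the sheaves $F^p$ define a morphism $\iota\colon\Gamma\to U\subseteq X_0$. Twisted by $f$, this family is filtered by $\cI_\Delta(B_1+B_3)$, where $\Delta\subset\Gamma\times S$ is the graph of the inclusion, and by exterior products of bundles on $\Gamma$ with $\cO$ and $\cO(B_3)$. Only $\Delta$ contributes to the determinant map. So \eqref{eq:rho} gives
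\[
\deg\iota^*D=D\cdot\Gamma\qquad\text{for all }D\in\N^1(X_0)=\N^1(X).
\]
A divisor contained in $X_0\setminus U$ would thus be orthogonal to all these $\Gamma$. This is impossible, since they span $\N^1(X)$ and the Coble pairing is nondegenerate.

The variety $M_\cC$ is therefore rational, and $b_2(M_\cC)$ is $k+t$ plus the number of prime divisors in $M_\cC\setminus U$. By Proposition~\ref{prop:moduli} there are no such divisors. The last claim follows from the same proposition and \eqref{eq:rho}, because the two universal bundles agree over $U$ up to a twist.
\end{proof}

\section{The Mori chamber decomposition for very general points}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. The surface $S$ need not follow a deformation of the points, but $Y_0$ does, so we first move the moduli spaces to $Y_0$.

Let $R$ be the completed local ring of the space of configurations at $P^0$. Let $\cX$ and $\cY$ be the Gale dual blowups over $R$. We use three results of Lieblich \cite[Corollary 4.3.3, Theorem 3.1.1, Proposition 3.6.1]{Li}.
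\begin{itemize}
\item The stack of simple complexes without negative self-extensions is a $\mathbb G_m$-gerbe over an algebraic space $\Spl(\cY/R)$, locally of finite type over $R$.
\item Deformations and obstructions of a complex are given by $\Ext^1$ and $\Ext^2$.
\item Grothendieck's existence theorem holds for perfect complexes on a smooth projective $R$-scheme.
\end{itemize}

Applying $\Phi$ to the universal bundle gives a family $\cG_\cC$ of complexes on $Y_0$ over $M_\cC$. The classifying map $M_\cC\to\Spl(Y_0)$ is injective and induces isomorphisms of tangent spaces. Since $\Ext^2$ vanishes, $\Spl(\cY/R)$ is smooth over $R$ along its image. So this map is an open immersion.

\begin{lemma}\label{lem:deform}
The pair $(M_\cC,\cG_\cC)$ extends to a smooth projective $R$-scheme $\cM_\cC$ with a perfect complex on $\cM_\cC\times_R\cY$. For any such extension, the classifying map $\cM_\cC\to\Spl(\cY/R)$ is an open immersion.
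\end{lemma}

\begin{proof}
The completion of $\Spl(\cY/R)$ along $M_\cC$ is a smooth proper formal scheme over $R$. The obstructions to extending an ample line bundle, and the universal complex, to its successive thickenings lie in sums of copies of $H^2(M_\cC,\cO)$. This group vanishes because $M_\cC$ is rational. The existence theorem algebraizes the formal scheme and the complex.

Now take any extension. An open subset of a proper $R$-scheme that contains the closed fibre is the whole scheme. So the classifying map is defined and \'etale everywhere. For the same reason, the groups $\Ext^*(F,F')$ are computed, locally on $\cM_\cC\times_R\cM_\cC$, by a map of bundles $K^0\to K^1$. Its degeneracy scheme contains the diagonal. The two agree over the closed point, as in the proof of Proposition~\ref{prop:moduli}. Since the diagonal is flat over $R$, they are equal by Nakayama's lemma. So the classifying map is injective on geometric points, and hence an open immersion.
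\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the chamber $\cC_0$ we can take the extension $(\cX,\cF)$ of Section~\ref{sec:gale}. For any chamber $\cC$, let $\mathcal U$ be the intersection of $\cX$ and $\cM_\cC$ in $\Spl(\cY/R)$. By Theorem~\ref{thm:special}, its complements in $\cX$ and in $\cM_\cC$ have codimension at least two in the closed fibres. They are proper over $R$, so the same holds in the generic fibres. The isomorphisms $\Pic(\cX)\cong\Pic(\mathcal U)\cong\Pic(\cM_\cC)$ commute with restriction to the fibres. A class $D\in\cC$ is ample on the closed fibre of $\cM_\cC$, and so also on the generic fibre.

The coordinates of the generic configuration over $R$ are algebraically independent over $\QQ$, and so are those of a very general complex configuration. Some field isomorphism $\overline{\operatorname{Frac}R}\cong\CC$ takes the first to the second. For each chamber we thus obtain a smooth small modification $X_\cC$ of $X$ which is a fine moduli space of complexes on $Y$, and whose ample cone contains $\cC$. These are the $X_\alpha$, and (1) is proved.

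It follows that $\Pi\subseteq\Mov(X)$. By Lemma~\ref{lem:Pi}(1), we get
\[
\Mov(X)^{K\leq0}=\Pi=\Nef(S)\cap\{B_1,B_3\}^\perp .
\]
The closures of the chambers cover $\Pi^{K<0}$. The covering is locally finite, and it is locally rational polyhedral by Lemma~\ref{lem:Pi}(3). Two small modifications whose ample cones meet are the same. So each $\Nef(X_\alpha)^{K<0}$ is a union of members of this covering.

Let $D\in\Pi^{K<0}$ be rational. The class $-K_X$ is $\cW$-invariant and satisfies \eqref{eq:ineq} strictly. So $D-\epsilon K_X\in\Pi^\circ$ for small $\epsilon>0$, and a short segment from $D$ in this direction lies in the closure of one chamber $\cC$. On $X_\cC$, the divisor $D$ is nef and $D-\epsilon K_{X_\cC}$ is nef and big. By the base point free theorem \cite[Theorem 3.3]{KM}, $D$ is semiample on $X_\cC$. If $D$ is also nef on another model, then its two pullbacks to a common resolution agree, by the negativity lemma \cite[Lemma 3.39]{KM}. So it is semiample there too. This proves (2), and (3) is Proposition~\ref{prop:rays}.
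\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Let $D\notin\cW\cdot E_1$ be the class of a prime divisor. Its whole orbit satisfies \eqref{eq:ineq}. As in Lemma~\ref{lem:Pi}, we may assume that \eqref{eq:reduced} holds. From $D\cdot B_1=D\cdot B_3=0$ and $D\cdot B_2=\ell(D)$ we get
\[
D\cdot\lambda\ \geq\ x_1+x_2+x_3\ \geq\ \varkappa\,D\cdot\lambda-\frac{\ell(D)}{s+1}.
\]
So $\ell(D)\geq0$, and $D\in\Pi\subseteq\mathcal E$. Hence $\Eff(X)=\mathcal E$, and every big class is $K$-negative. The ample cone of any small $\QQ$-factorial modification then meets a chamber.
\end{proof}

\section{Gieseker moduli spaces on the Gale dual blowup}\label{sec:gieseker}

In this section we prove Theorem~\ref{thm:gieseker}. Thus $t=1$, $s\geq3$ and $R_i=\cO(h-e+e_i)$. We begin with the ampleness of $L$. The collision argument below is of a known kind: compare Ito's toric estimates \cite{It} and the proof of Nagata's conjecture explained in \cite{Te}.

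\begin{lemma}\label{lem:ample}
Suppose that $k\geq2^{s-1}+3$, and define $\delta_0>2$ by $\delta_0^{s-1}=k-\frac94$. Then $\delta_0h-e$ is nef on $Y$. Hence $\delta h-e$ is ample for $\delta>\delta_0$.
\end{lemma}

\begin{proof}
Put $k_0=1$ and $k_{r+1}=\min(k,\lfloor\delta_0k_r\rfloor)$. We claim that $k_s=k$. This is clear if $k\leq2^s$. If $k>2^s$, then
\[
\delta_0^{s-2}(\delta_0-2)\geq\frac{\delta_0^{s-1}-2^{s-1}}{s-1}\geq\frac{2^{s-1}-5/4}{s-1}>\frac54 .
\]
If we had $k_s<k$, the inequalities $k_1\geq2$ and $k_{r+1}>\delta_0k_r-1$ would give $k_s>\delta_0^{s-1}\big(1+\frac{\delta_0-2}{\delta_0-1}\big)>k-1$, a contradiction.

In analytic coordinates at a point, let $\mathfrak a_m(w_1,\dots,w_s)$ be the ideal generated by the monomials of weight at least $m$, where the $r$th variable has weight $1/w_r$. Say that a space of polynomials \emph{separates} this ideal if it maps onto the quotient for some choice of coordinates.

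Let $1\le u\leq w$ be integers. We show that a space separating $\mathfrak a_{m+1}(w/u,u,\dots)$ also separates $\mathfrak a_m(1,w,\dots)$. Call the first two coordinates $x,y$, and replace $x$ by $x'=y^u-\tau x$. For $\tau\neq0$, the ideal $\mathfrak a_m(1,w,\dots)$ in the new coordinates contains every product $x^\alpha x'^\beta y^\gamma z$ with
\[
\alpha u/w+\beta+\operatorname{wt}(z)\geq m,
\]
where $z$ is a monomial in the remaining variables. Its limit at $\tau=0$ contains the monomials $x^\alpha y^{u\beta+\gamma}z$ with the same condition. Taking $0\leq\gamma<u$, we see that the limit contains $\mathfrak a_{m+1}(w/u,u,\dots)$. Surjectivity persists for small $\tau$, as required.

Polynomials of degree at most $\delta_0(m+s)$ separate $\mathfrak a_{m+s}(k_s/k_{s-1},\dots,k_1/k_0)$. After $s-1$ of the above steps, they separate $\mathfrak a_{m+1}(1,\dots,1,k)$. This ideal is a flat limit of the ideals of $k$ points of multiplicity $m+1$ on the last axis. So these polynomials separate $m$-jets at $k$ general points. Given an irreducible curve $C\subset\PP^s$, one of them vanishes to order $m$ at all the points and does not vanish on $C$. Thus $\delta_0(m+s)\deg C\geq m\sum_i\operatorname{mult}_{Q_i}C$, and we let $m\to\infty$.
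\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gieseker}]
(1) Put $\nu=\delta^{s-1}$. We have $\delta>2$, and $\nu>2k/3$ because $k\geq7$. Let $F$ be a torsion-free sheaf with the given Chern character, so that $c_1(F)=h-e$ and $c_2(F)=0$. For a saturated subsheaf $G$ of rank one, write
\[
\zeta=2c_1(G)-c_1(F)=\alpha h-\sum\beta_ie_i,
\]
with $\alpha$ and the $\beta_i$ odd. The difference $\mu_L(G)-\mu_L(F)$ has the sign of $\zeta\cdot L^{s-1}=\alpha\nu-\sum\beta_i$.

Since $c_2(F)=0$, the class $\zeta^2-(h-e)^2$ is that of an effective cycle of codimension two. Intersecting it with $L^{s-2}$ gives
\[
\sum\beta_i^2\leq k+(\alpha^2-1)\nu/2 .
\]
If $|\alpha|\geq3$, the Cauchy--Schwarz inequality yields
\[
\alpha^2\nu^2-\Big(\sum\beta_i\Big)^2\geq\alpha^2\nu\Big(\nu-\frac k2\Big)+\frac{k\nu}2-k^2>0,
\]
so $\zeta\cdot L^{s-1}$ has the sign of $\alpha$. If $\alpha=\pm1$, then all $\beta_i=\pm1$. In that case $\zeta=\alpha(h-e+2e_N)$ for some set $N$ of indices, where $e_N=\sum_{i\in N}e_i$, and
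\[
\zeta\cdot L^{s-1}=\alpha(\nu-k+2|N|).
\]
The last factor is negative for $|N|\leq1$ and positive for $|N|\geq2$. In particular, semistable sheaves are slope stable.

Suppose that $F$ is semistable. Its direct image on $\PP^s$ has $c_1=1$ and $c_2=0$, because $s\geq3$. By Bogomolov's inequality this direct image is unstable. So $F$ has a saturated subsheaf $G$ with $\alpha\geq1$, and semistability forces $\alpha=1$ and $|N|\leq1$. The double duals of $G$ and $F/G$ are $\cO(h-e+e_N)$ and $\cO(-e_N)$. Their Chern characters add up to $\ch(F)$, since $e_N\cdot(h-e+e_N)=0$. Comparing Hilbert polynomials, we see that $G$ and $F/G$ are these line bundles. By stability the extension does not split.

If $N=\emptyset$, then $F=F_\xi$. Here $\xi\neq P_i$, because $\cO(-e_i)$ would destabilize $F$. If $N=\{i\}$, then $F$ is a nonsplit extension \eqref{eq:flip}. The space of these extensions is $H^1(\cO(h-e+2e_i))$, of dimension $n$. By the proof of Lemma~\ref{lem:family}, the tangent space at $P_i$ maps injectively to it, hence onto it. In both cases $F$ is a fibre of $\cF$.

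Conversely, let $F$ be a fibre of $\cF$. It is an extension of $\cO(-e_N)$ by $\cO(h-e+e_N)$ with $|N|\leq1$. A saturated subsheaf with $\alpha\geq1$ maps to zero in $\cO(-e_N)$. It is therefore $\cO(h-e+e_N)$, which does not destabilize. A destabilizing saturated subsheaf with $\alpha\leq-1$ would be $\cO$ or some $\cO(-e_j)$, which Lemma~\ref{lem:family} excludes. So $F$ is stable. The Gieseker moduli space and $X$ are thus open subspaces of $\Spl(Y)$ with the same points, and they coincide.

(2) Let $L=\delta h-\sum\mu_ie_i$ be ample, with $\mu_1\geq\dots\geq\mu_k$. The line through the first two points gives $\mu_2<\delta/2$. Hence
\[
(h-e+2e_1)\cdot L^{s-1}\geq\delta^{s-1}-\sum_{i\geq3}\mu_i^{s-1}>\delta^{s-1}\Big(1-\frac{k-2}{2^{s-1}}\Big)\geq0 .
\]
So $R_1$ destabilizes every fibre of $\cF$ lying over $P_1$.
\end{proof}

\end{document}
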